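\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\d{\delta}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[The sharp threshold for Riesz bases]{The sharp threshold for Riesz bases in random frames and the upper tail of the least singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the phase transition for the existence of a Riesz basis in a random frame. Let $A$ be an $n\times N$ matrix with i.i.d.\ centered subgaussian entries, where $\log n\ll\log N\ll n$. We show that the best conditioned $n\times n$ submatrix of $A$ has condition number $(1+o(1))\sqrt{2n/\log N}$. Thus a basis with a large condition number $R$ first appears at $N=\exp((2+o(1))n/R^2)$, whatever the distribution of the entries.

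We also establish a universal large deviation estimate. For an $n\times n$ matrix $X$ with such entries of variance one,
$\P(s_{\min}(X)\ge t/\sqrt n)=\exp(-(1/2+o(1))t^2)$ in the whole range $1\ll t\ll n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A$ be an $n\times N$ matrix with $n\le N$. Denote its extreme singular values by $s_{\max}(A)$ and $s_{\min}(A)$, and its condition number by $\kappa(A)=s_{\max}(A)/s_{\min}(A)$. The columns of $A$ form a \emph{frame} if $\kappa(A)$ is bounded by a constant. A frame of exactly $n$ vectors is a \emph{Riesz basis}. It allows a stable reconstruction of a signal from as few coefficients as possible. For $I\subset[N]=\{1,\ldots,N\}$, let $A_I$ be the submatrix with the columns indexed by $I$.

Throughout the paper, $\xi$ is a fixed random variable with mean $0$ and variance $1$ which is subgaussian, that is, $\E\exp(c\xi^2)<\infty$ for some $c>0$. If the entries of $A$ are independent copies of $\xi$, then the columns form a frame already for $N=2n$. A typical square submatrix, however, has condition number of order $n$. How large must $N$ be for the frame to contain a Riesz basis?

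Dong and Rudelson \cite{DR} showed that the answer is exponential in $n$. For every symmetric non-degenerate distribution, they found submatrices with a bounded condition number when $N\ge\exp(Cn)$ with a large $C$. For subgaussian entries, they ruled out a large condition number $R$ when $N\le\exp(cn/R^4)$. This leaves open whether a small exponential rate is enough, how the critical rate depends on $R$, and how it depends on the distribution. Our first theorem answers these questions.

\begin{theorem}\label{thm:main}
Let $A$ be an $n\times N$ matrix whose entries are independent copies of $\xi$. Assume that $\log N/\log n\to\infty$ and $\log N/n\to0$. Then with probability $1-o(1)$,
\[
 \max_{|I|=n}s_{\min}(A_I)=(1+o(1))\sqrt{2\log N},\qquad
 \min_{|I|=n}\kappa(A_I)=(1+o(1))\sqrt{\frac{2n}{\log N}}.
\]
\end{theorem}

Stated for a prescribed condition number, which may be a constant, it takes the following form.

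\begin{corollary}\label{cor:main}
For every $\e\in(0,1)$ there is $R_0$ such that the following holds whenever $R_0\le R\le n^{1/3}$.
\begin{enumerate}[(i)]
\item If $N\le\exp((2-\e)n/R^2)$, then with probability at least $1-\e$, all square submatrices satisfy $\kappa(A_I)>R$.
\item If $N\ge\exp((2+\e)n/R^2)$ and $L=\lceil\exp(\e n/(4R^2))\rceil$, then with probability at least $1-e^{-L}$, there are $L$ disjoint sets $I$ with $|I|=n$ and $\kappa(A_I)\le R$.
\end{enumerate}
\end{corollary}

In particular, $\exp(\gamma n)$ vectors contain many Riesz bases for \emph{every} $\gamma>0$, and no symmetry is needed.

The bases in \cite{DR} are perturbations of one approximately Hadamard matrix. The deterministic side of that work has since been developed in \cite{St,AJM}; see also \cite{Yo} for partial Hadamard matrices. Reproducing a fixed pattern has a fixed exponential price per column, so this approach cannot reach small rates. We need to know how likely a square matrix is to be well conditioned by chance. This is the second main result.

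\begin{theorem}\label{thm:tail}
Let $X$ be an $n\times n$ matrix whose entries are independent copies of $\xi$. If $t\to\infty$ and $t/n\to0$, then both probabilities
\[
 \P\big(s_{\min}(X)\ge t/\sqrt n\big)\qquad\text{and}\qquad\P\big(\kappa(X)\le 2n/t\big)
\]
are equal to $\exp(-(1/2+o(1))t^2)$.
\end{theorem}

For example, the number of $n\times n$ matrices with $\pm1$ entries and condition number at most $R$ is $2^{n^2}\exp(-(2+o(1))n^2/R^2)$ for $1\ll R\ll n$.

For Gaussian entries and fixed $t$, Edelman \cite{Ed} showed that the first probability tends to $\exp(-t-t^2/2)$; see also \cite{Sz}. Tao and Vu \cite{TV} proved that this limit is universal, with a polynomially small additive error. For subgaussian entries, Rudelson and Vershynin \cite{RV1} obtained the upper bound $C\log t/t+c^n$, and bounds of the form $Ce^{-ct}$ appear in \cite{We,NV}. The argument of \cite{DR} gives $\exp(-ct^4/n^2)$ when $t$ is proportional to $n$. We are not aware of an earlier universality result at the scale of Theorem \ref{thm:tail}.

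The proofs start by setting aside $k=Ct$ rows. The other rows have a near kernel of dimension $O(k)$, and the problem reduces to the projections of the $k$ rows onto it. Related reductions are used in \cite{TV,We,DR}. For the upper bound, we compare the density of these projections with the Gaussian one, outside an event much less likely than $e^{-t^2/2}$.

The existence part of Theorem \ref{thm:main} does not follow from Theorem \ref{thm:tail}. A frame has only $N$ columns to offer, so the total price $e^{t^2/2}$ must be divided evenly among the $n$ columns of the basis. Evenness of this kind is the spread condition in the theory of thresholds \cite{FKNP}. We achieve it by drawing the entries in rounds with small biases, which imitate F\"ollmer's entropy-minimizing drift \cite{Fo,Le} for a Gaussian model. A second moment argument then finds the basis in the frame.

We do not determine the exact threshold for a fixed $R$, only its asymptotics as $R\to\infty$, and the existence proof does not cover polynomial $N$.

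Section \ref{sec:kernel} describes the near kernel. Section \ref{sec:exist} contains the lower bounds on the probabilities and the construction of Riesz bases. Section \ref{sec:not} contains the upper bounds and completes the proofs.

\section{The near kernel of an almost square matrix}\label{sec:kernel}

We write $|x|$ for the Euclidean norm, and $\norm\cdot$, $\hs\cdot$, $\norm\cdot_1$ for the operator, Hilbert--Schmidt and trace norms. The negative part of a symmetric matrix $S$ is $S_-\succeq0$. The coordinate projection onto $J\subset[n]$ is $\Pi_J$, and $P_F$ is the orthogonal projection onto a subspace $F$. ``With high probability'' means with probability $1-o(1)$.

From now on $t\to\infty$, $t=o(n)$, and
\[
 s=t/\sqrt n,\qquad k=\lceil C_*t\rceil,\qquad m=n-k,
\]
where $C_*$ is a large constant. Let $H$ consist of the first $m$ rows of $X$, and $B$ of the last $k$ rows. Denote the singular values of $H$ by $\sigma_1\ge\cdots\ge\sigma_m$ and the corresponding right singular vectors by $v_l$. Let $P$ be the projection onto $\ker H$. If $\sigma_m>s$, set
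\begin{equation}\label{eq:D}
 d_l=\frac{s^2}{\sigma_l^2-s^2},\qquad D=\sum_{l=1}^md_lv_lv_l^\top .
\end{equation}
The Schur complement of $HH^\top-s^2I$ in $XX^\top-s^2I$ is $B(P-D)B^\top-s^2I$. Hence
\begin{equation}\label{eq:schur}
 s_{\min}(X)\ge s\quad\Longleftrightarrow\quad BPB^\top\succeq BDB^\top+s^2I .
\end{equation}

Besides the Hanson--Wright inequality \cite{RV3}, we use the following known facts.
\begin{enumerate}[(F1)]
\item With high probability, $\norm X=(2+o(1))\sqrt n$ \cite{YBK}, and $\sigma_m\ge c_0k/\sqrt n$ for some $c_0\in(0,1)$ \cite[Theorem 1.1]{RV2}.
\item Let $f$ be bounded and smooth with $f''$ integrable. The average of $f$ over the singular values of $X/\sqrt n$ or $H/\sqrt n$ is within any fixed $\beta>0$ of $\pi^{-1}\int_0^2f(x)\sqrt{4-x^2}\,dx$, with probability at least $1-e^{-cn^2}$. For bounded entries this follows from \cite[Theorem 1.1]{GZ} and the Marchenko--Pastur law. In general, truncate the entries at a large constant level. By Bernstein's inequality, the discarded matrix has Hilbert--Schmidt norm at most a small multiple of $n$ with probability $1-e^{-cn^2}$, and the Hoffman--Wielandt inequality applies.
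\item Let $\Xi$ be a random matrix with $k$ rows such that $\E e^{\pr\Theta\Xi}\le e^{C\hs\Theta^2}$ for all $\Theta$. Then for a fixed matrix $Z$, with probability at least $1-e^{-k}$,
\[
 \norm{\Xi Z}\le C'(\sqrt k\norm Z+\hs Z).
\]
This follows from \cite{HKZ} and a net on $S^{k-1}$.
\item An $L$-Lipschitz function of a Haar element of $SO(n_1)\times\cdots\times SO(n_j)$, $n_i\ge3$, is subgaussian about its mean with variance proxy $CL^2/\min n_i$ \cite[Theorem 5.17]{Me}. The metric is the geodesic Hilbert--Schmidt one.
\end{enumerate}

Let $\mathcal N_\d$ be the span of $\ker H$ and the vectors $v_l$ with $\sigma_l\le\d\sqrt n$. The first lemma says that $\mathcal N_\d$ is delocalized. It is related to no-gaps delocalization \cite{RV4}, but we need a much smaller failure probability. We get it by discarding a few dimensions and following a resolvent potential, as in \cite{BSS}.

\begin{lemma}\label{lem:deloc}
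For every $\rho\in(0,1)$ there are $\d,\alpha>0$ with the following property. For large $n$ and $1\le r\le k$, with probability at least $1-e^{-\alpha nr}$, there is a subspace $E\subset\mathcal N_\d$ of codimension less than $r$ such that
\[
 |\Pi_Jx|\le\rho|x|\qquad\text{for all }x\in E\text{ and }|J|\le\alpha n .
\]
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_m$ be the rows of $H$, and set
$T_i=\d^2n(\d^2nI+\sum_{l\le i}y_ly_l^\top)^{-1}$. Then $0\preceq T_i\preceq I$ and
\[
 T_i=T_{i-1}-\frac{T_{i-1}y_iy_i^\top T_{i-1}}{\d^2n+y_i^\top T_{i-1}y_i}.
\]
Each step lowers the trace by at most $1$. By (F2), the event $\mathcal A=\{\tr T_m\le2\d n\}$ has probability at least $1-e^{-cn^2}$. On this event, $\tr T_i\le2\d n+m-i$.

Put $b=\rho^2/8$ and fix an $r$-dimensional subspace $F$. We claim that for small $\d$,
\begin{equation}\label{eq:fixedF}
 \P\big(\mathcal A\text{ and }\tr(P_FT_m)\ge br\big)\le e^{-\d nr}.
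\end{equation}
Let $\chi_i=1$ if either $\tr(P_FT_{i-1})<br$, or
\[
 |P_FT_{i-1}y_i|^2\ge b^2r/2\quad\text{and}\quad y_i^\top T_{i-1}y_i\le2\tr T_{i-1}+\d n,
\]
and let $\chi_i=0$ otherwise. If $\tr(P_FT_{i-1})\ge br$, then $\hs{P_FT_{i-1}}^2\ge b^2r$. By the Hanson--Wright inequality, or the Paley--Zygmund inequality for bounded $r$, the conditional probability of $\chi_i=0$ given the previous rows is at most $e^{-c_1r}$. Here $c_1$ depends only on $\rho$ and $\xi$. Set $w_i=\d n/(m-i+1+\d n)\le1$. Jensen's inequality gives
\[
 \E\big[e^{-rw_i\chi_i}\mid y_1,\ldots,y_{i-1}\big]\le e^{-c_2rw_i}.
\]
On the event in \eqref{eq:fixedF}, a step with $\chi_i=1$ lowers $\tr(P_FT_i)$ by at least $b^2rw_i/(12\d n)$. The total decrease is at most $r$, so $\sum w_i\chi_i\le12\d n/b^2$. Since $\sum w_i\ge\frac12\d n\log(1/\d)$, Markov's inequality bounds the probability by $\exp\big(\d nr(12/b^2-\frac{c_2}2\log(1/\d))\big)$. This proves \eqref{eq:fixedF}.

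If the conclusion of the lemma fails, we can choose successively orthonormal vectors $x_1,\ldots,x_r\in\mathcal N_\d$, each having norm greater than $\rho$ on some $\alpha n$ coordinates. For small $\alpha$, the unit vectors with at most $\alpha n$ nonzero coordinates admit a $(\rho/2)$-net of size $e^{\d n/2}$. Pick $z_l$ in this net with $\pr{x_l}{z_l}\ge\rho/2$, and let $F$ be an $r$-dimensional space containing $z_1,\ldots,z_r$. As $P_{\mathcal N_\d}\preceq2T_m$, we get $\tr(P_FT_m)\ge br$. A union bound over the $e^{\d nr/2}$ choices finishes the proof.
\end{proof}

Next we describe a typical $H$. Put $\lambda_l=n\sigma_l^2/k^2$. For $\Omega\subset[0,\infty)$, let $P(\Omega)$ be the spectral projection of $(n/k^2)H^\top H$. Let $\nu$ be the sum of the unit mass at $0$ and the measure with density $\sqrt{4\lambda-1}/(2\pi\lambda)$ on $[1/4,\infty)$.

\begin{lemma}\label{lem:local}
Fix a bounded interval $\Omega$, possibly $\{0\}$, and $\Lambda\ge1$. With high probability,
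\begin{enumerate}[(a)]
\item $\tr P(\Omega)=(\nu(\Omega)+o(1))k$, and $P(\Omega)_{jj}=(\nu(\Omega)+o(1))k/n$ for all but $o(n)$ indices $j$;
\item $\sum_l\lambda_l^{-1}=(1+o(1))k$, and $\sum_{\lambda_l>\Lambda}\lambda_l^{-1}\le3k/\sqrt\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x>0$. Set $z=xk^2/n$, $T=z(H^\top H+zI)^{-1}$ and $g_n=k^{-1}\sum_l(\lambda_l+x)^{-1}$. Then $\tr T=k(1+xg_n)$. If $w_j$ is the $j$-th column of $H$, then
\[
 T_{jj}=\frac1{1+w_j^\top Q_jw_j},\qquad Q_j=(HH^\top-w_jw_j^\top+zI)^{-1}.
\]
Interlacing gives $|\tr Q_j-ng_n/k|\le1/z=o(n/k)$. Given $Q_j$, the form $w_j^\top Q_jw_j$ has mean $\tr Q_j$ and variance at most $C\tr Q_j/z$. So with high probability, for all $j$ outside a set $J$ of size $o(n)$,
\begin{equation}\label{eq:Tjj}
 \frac kn\,T_{jj}^{-1}=g_n+o(1+g_n).
\end{equation}
By Lemma \ref{lem:deloc} with $r=1$, $\sum_{j\in J}T_{jj}\le\rho^2\tr T+z/\d^2$ for every fixed $\rho$, and $z=o(k)$. Thus $J$ carries a vanishing fraction of $\tr T$.

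Summing the values $T_{jj}$ given by \eqref{eq:Tjj}, we see first that $g_n$ stays away from $0$, and then that $g_n(1+xg_n)=1+o(1)$. Hence $g_n\to g(x)=(\sqrt{1+4x}-1)/(2x)$, and for $j\notin J$,
\[
 \frac nk\,T_{jj}\to1+xg(x)=\int\frac x{\lambda+x}\,d\nu(\lambda).
\]
This holds for every rational $x>0$, so the corresponding spectral measures converge vaguely to $\nu$. By (F1), $\lambda_l\ge c_0^2$ for all $l$, so the atom at $0$ is isolated. This proves (a). Part (b) follows from $g(0+)=1$, $g(x)\le x^{-1/2}$, and the inequalities $1/\lambda\le(1+x/c_0^2)/(\lambda+x)$ for $\lambda\ge c_0^2$ and $1/\lambda\le2/(\lambda+\Lambda)$ for $\lambda>\Lambda$.
\end{proof}

By a diagonal argument, there is a set of matrices $H$ of probability $1-o(1)$ on which (F1), Lemma \ref{lem:local} and Lemma \ref{lem:deloc} with $r=1$ hold for all the fixed parameters we use, with uniform $o(1)$ terms. We call these matrices \emph{typical}.

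Suppose $H$ is typical, and the columns of $V'$ form an orthonormal basis of the range of $P([0,\Lambda'])$ for a fixed $\Lambda'$. This range has dimension $O(k)$ and lies in $\mathcal N_\d$ for every fixed $\d$. Therefore
\begin{equation}\label{eq:deloc}
 \norm{\Pi_JV'}=o(1)\qquad\text{whenever }|J|=o(n).
\end{equation}
Moreover, if $J$ contains each index independently with probability $h$, then with high probability
\begin{equation}\label{eq:iso}
 \norm{V'^\top\Pi_JV'-hI}=o(1).
\end{equation}
Indeed, let $y$ be a unit vector in the range. Its coordinates exceeding $\e/\sqrt k$ have total mass $o(1)$ by \eqref{eq:deloc}. The others satisfy $\sum y_j^4\le\e^2/k$, so by Hoeffding's inequality their contribution to $|\Pi_Jy|^2$ deviates by $\beta$ with probability at most $2e^{-2\beta^2k/\e^2}$. For small $\e$ this beats a net of size $e^{O(k)}$.

The last lemma of this section compares a delocalized projection with a Gaussian vector.

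\begin{lemma}\label{lem:density}
For $\sigma,\beta\in(0,1)$ and $L\ge1$ there is $\rho>0$ with the following property. Let $V$ be an $n\times K$ matrix with $\norm V\le1$ and $\norm{\Pi_JV}\le\rho$ for $|J|\le K/\rho$. Let $x\in\R^n$ have independent coordinates distributed as $\xi$, and let $g\in\R^K$ be an independent standard Gaussian vector. Then the density of $V^\top x+\sigma g$ is at most $2e^{\beta K}\phi(y)$ at every $|y|\le L\sqrt K$, where $\phi$ is the density of $N(0,S)$ and $S=V^\top V+\sigma^2I$.
\end{lemma}

\begin{proof}
Let $M(z)=\E e^{z\xi}$ and $a=S^{-1}y$, so $|a|\le L\sqrt K/\sigma^2$. By Fourier inversion with a shifted contour, the density at $y$ is at most
\[
 (2\pi)^{-K}e^{-\pr ay}\int_{\R^K}e^{\sigma^2(|a|^2-|b|^2)/2}\prod_{j=1}^n\big|M\big((Va)_j+i(Vb)_j\big)\big|\,db .
\]
We always have $\log|M(u+iv)|\le Cu^2$. Hence, for a large $L'=L'(L,\sigma)$, the region $|b|>L'\sqrt K$ contributes at most $\phi(y)$.

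Given $\beta'>0$, choose $\e$ so that $\log|M(u+iv)|\le(u^2-v^2)/2+\beta'(u^2+v^2)$ for $|u|,|v|\le\e$. If $|b|\le L'\sqrt K$ and $\rho$ is small, then at most $K/\rho$ indices have $|(Va)_j|>\e$ or $|(Vb)_j|>\e$. So the logarithm of the product is at most
\[
 \tfrac12(|Va|^2-|Vb|^2)+(\beta'+C\rho^2)(|a|^2+|b|^2).
\]
The last term is at most $\beta K$ for small $\beta'$ and $\rho$. Without it, the integral over $\R^K$ gives exactly $\phi(y)$.
\end{proof}

Replace $V^\top x+\sigma g$ by a fresh $N(0,S)$ vector whenever its norm exceeds $L\sqrt K$. For large $L$ this happens with probability at most $e^{-cL^2K}$. The \emph{modified vector} has density at most $3e^{\beta K}\phi$ everywhere.

Apply Talagrand's inequality $W_2^2\le2\norm S\cdot(\text{relative entropy})$ \cite{Ta} to the modified vector, where $W_2$ is the Wasserstein distance, and let $\sigma,\beta\to0$. We obtain that if $K\to\infty$, $K=o(n)$, $\norm V\le1$, and $V$ satisfies \eqref{eq:deloc}, then
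\begin{equation}\label{eq:clt}
 W_2\big(V^\top x,\,N(0,V^\top V)\big)=o(\sqrt K).
\end{equation}

\section{Frames which contain a Riesz basis}\label{sec:exist}

For small $|u|$, let $\P_u$ be the exponential tilt of the law of $\xi$ which has mean $u$. These laws are uniformly subgaussian, and $W_2(\P_u,\P_0)\to0$ as $u\to0$. The log-likelihood ratio $\log(d\P_u/d\P_0)$ is an affine function with slope $(1+o(1))u$, and its $\P_u$-mean is $(1+o(1))u^2/2$. Put $\e_n=(k/n)^{1/4}$.

The main step of the paper is to produce a well-conditioned matrix using small biases, with the same budget for every column.

\begin{proposition}\label{prop:steer}
Let $\eta>0$, and let $C_*$ be large enough. There is a sequential random experiment which draws $H$ with i.i.d.\ entries of law $\P_0$, and then draws each entry $B_{ij}$ from a law $\P_{u_{ij}}$, where $u_{ij}$ is determined by the earlier outcomes, such that:
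\begin{enumerate}[(a)]
\item always $|u_{ij}|\le\e_n$ and $\sum_iu_{ij}^2\le(1+\eta)t^2/n$ for every $j$;
\item for large $n$, with probability at least $c(\eta)>0$, $s_{\min}(X)\ge t/\sqrt n$ and $\norm X\le(2+\eta)\sqrt n$.
\end{enumerate}
\end{proposition}

The biases will be truncated to meet the entrywise bound. To \emph{truncate} a matrix means to replace each entry by the nearest point of $[-\e_n,\e_n]$. The next lemma shows that a random rotation makes this harmless in the operator norm.

\begin{lemma}\label{lem:trunc}
Let $V'$ be as in \eqref{eq:deloc}. Let $O$ be Haar distributed on a block diagonal product of groups $SO(n_i)$ with $n_i\ge ck$ and $\sum n_i=K\le Ck$. Let $U$ and $T$ be fixed $k\times K$ and $K\times n$ matrices with $\norm U\le C\sqrt k$ and $\norm T\le C$. Let $F$ be the difference between $UOT$ and its truncation. Then with high probability,
\[
 \norm F\le C'\sqrt k\qquad\text{and}\qquad\norm{FV'}=o(\sqrt k),
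\]
where $C'$ depends only on $c$ and $C$.
\end{lemma}

\begin{proof}
Each entry of $UOT$ is symmetrically distributed, so $\E F=0$. Each row of $UOT$ has norm $O(\sqrt k)$. Hence the set $J_i$ of its entries of modulus at least $\e_n$ has size $O(k/\e_n^2)=o(n)$.

Fix a unit vector $a\in\R^k$. For a unit vector $y$, the derivative of $a^\top Fy$ with respect to $O$ has norm at most $\norm U\norm T\max_i|\Pi_{J_i}y|$. If $y$ is in the range of $V'$, this is $o(\sqrt k)$ by \eqref{eq:deloc}. By (F4), $a^\top Fy$ is then subgaussian with variance proxy $o(1)$. Nets of size $e^{O(k)}$ give the second bound.

The function $a^\top Fe_j$ is $\norm U|Te_j|$-Lipschitz. By (F4), $\E|F^\top a|^2\le C''\hs T^2=O(k)$. The function $|F^\top a|$ is $O(\sqrt k)$-Lipschitz, so (F4) and a net on $S^{k-1}$ give the first bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steer}]
It suffices to prove the proposition for small $\eta$, with $1+O(\eta)$ in place of $1+\eta$. If $H$ is not typical, we use no biases. So fix a typical $H$.

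Put $\omega=t^2/k^2$, and choose $C_*$ so that $\omega\le\eta c_0^2/2$. Then
\[
 d_l=\frac\omega{\lambda_l-\omega}\le\frac{(1+\eta)\omega}{\lambda_l}\le1 .
\]
Fix a constant $\beta>0$ with $8\beta\le\eta\sqrt{\omega/2}$ for large $n$. The remaining constants are chosen in the following order: small $\theta\le\eta$, large $\Lambda$, small $r/k$, large $p$, large $\Lambda'$. Then $n\to\infty$.

Say that a $k\times n$ matrix $Z$ has \emph{margin} $b$ on a subspace $\mathcal U\subset\R^k$ if
\[
 |PZ^\top a|\ge|D^{1/2}Z^\top a|+b\sqrt k\,|a|\qquad\text{for all }a\in\mathcal U .
\]
Adding a matrix $Z'$ lowers the margin by at most $(\norm{Z'P}+\norm{Z'D^{1/2}})/\sqrt k$. Since $s=o(\sqrt k)$, by \eqref{eq:schur} it is enough to give $B$ margin $\beta$ on $\R^k$.

Divide $(0,\Lambda]$ into windows. The first is $(0,x_1]$, where $x_1>1/4$ and $\nu((0,x_1])\le\eta c_0^2$. The others are $(x_i,x_{i+1}]$ with $x_{i+1}\le(1+\eta)x_i$. Regard $\{0\}$ as a window as well. By Lemma \ref{lem:local}, the spectral subspace of each window has dimension of order $k$.

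Let $V=(V_0,V_1)$ be the $n\times K$ matrix whose columns are an orthonormal basis of $\ker H$, followed by the $v_l$ with $\lambda_l\le\Lambda$. Denote its rows by $V^j$. Extend $V$ to a matrix $V'$ in the same way, using $\Lambda'$. Let $\bar D$ be the diagonal matrix indexed by the columns of $V_1$ which equals $(1+\eta)\omega/c_0^2$ on the first window and $(1+\eta)\omega/x_i$ on $(x_i,x_{i+1}]$. By Lemma \ref{lem:local},
\[
 V_1^\top DV_1\preceq\bar D\preceq I,\qquad\tr\bar D\le(1+O(\eta))\omega k .
\]
The remainder $D_\infty=DP((\Lambda,\infty))$ has norm at most $1/\Lambda$ and trace at most $3k/\sqrt\Lambda$. Choose $\Lambda$ so that (F3) gives
\begin{equation}\label{eq:tailnoise}
 \norm{\Xi D_\infty^{1/2}}\le\beta\sqrt k/10
\end{equation}
with high probability, for each of the centered noise matrices $\Xi$ below.

\smallskip\noindent\emph{Step 1. The Gaussian model.}
Let $(G,G')$ be a standard Gaussian $k\times K$ matrix, where $G$ is $k\times k$. Put $\Sigma=(1+\eta)G'\bar DG'^\top+\eta\omega kI$. Consider the event $\mathcal E$ that
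\[
 \Sigma\preceq GG^\top\preceq\Sigma+9kI,\qquad\norm\Sigma\le Ck,\qquad\norm{G'}\le3\sqrt K,
\]
where $C$ is a large absolute constant. The matrix $S=GG^\top$ has density proportional to $(\det S)^{-1/2}e^{-\tr S/2}$. Shifting it by $\Sigma$ gives
\[
 \P(\Sigma\preceq GG^\top\preceq\Sigma+9kI\mid G')
 =e^{-\tr\Sigma/2}\,\E_S\Big[\Big(\frac{\det S}{\det(S+\Sigma)}\Big)^{1/2}\mathbf 1_{\norm S\le9k}\Big].
\]
The determinant of $S$ is a product of independent variables $\chi_1^2,\ldots,\chi_k^2$, so it exceeds $(ck)^k$ with high probability. When $\norm\Sigma\le Ck$, the expectation is therefore at least $e^{-O(k)}$. With high probability, the conditions on $G'$ hold and $\tr\Sigma\le(1+O(\eta))t^2$. Hence
\[
 \mathcal D:=-\log\P(\mathcal E)\le(1+O(\eta))t^2/2 .
\]
By the Cauchy--Schwarz inequality, on $\mathcal E$ we have
\begin{equation}\label{eq:idealmargin}
 |G^\top a|\ge|\bar D^{1/2}G'^\top a|+8\beta\sqrt k\,|a|\qquad\text{for all }a\in\R^k .
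\end{equation}

Let $(Y_\tau)_{0\le\tau\le1}$ be Brownian motion in $\R^{k\times K}$ conditioned on $Y_1\in\mathcal E$. By \cite{Fo,Le},
\[
 Y_\tau=\int_0^\tau U_v\,dv+\Gamma_\tau,\qquad U_\tau=\frac{\E[Y_1\mid Y_\tau]-Y_\tau}{1-\tau},
\]
where $\Gamma$ is a Brownian motion, $U$ is a martingale, and $\E\int_0^1\hs{U_\tau}^2d\tau=2\mathcal D$. Since $\mathcal E$ is bounded, the drift is a Lipschitz function of $Y_\tau$ on $[0,1-\theta]$, so there $Y$ is determined by $\Gamma$. The law of $(Y,U)$ is invariant under right multiplication by rotations within the windows. For each fixed $\tau\le1-\theta$, with high probability $\norm{U_\tau}\le C\sqrt K/\theta$.

We can write $Y_{1-\theta}=(1-\theta)Y_1+\sqrt{\theta(1-\theta)}\,\Gamma'$ with a standard Gaussian matrix $\Gamma'$. On $\mathcal E$, both $\norm G$ and $\norm{G'\bar D^{1/2}}$ are at most an absolute constant times $\sqrt k$. So by (F3), we may choose $\theta$, independently of $\Lambda$, such that $Y_{1-\theta}$ satisfies \eqref{eq:idealmargin} with $7\beta$ in place of $8\beta$, with high probability.

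Set $h=(1-\theta)/p$ and $U^q=U_{(q-1)h}$ for $1\le q\le p$. The function $\E\hs{U_\tau}^2$ is nondecreasing, and it is at most $2\mathcal D/\theta$ at $\tau=1-\theta$. Thus
\begin{equation}\label{eq:energy}
 \E\frac1p\sum_q\hs{U^q}^2\le\frac{2\mathcal D}{1-\theta},\qquad
 \E\Big\|\int_0^{1-\theta}U_\tau\,d\tau-h\sum_qU^q\Big\|_{\mathrm{HS}}^2\le\frac{2\mathcal D}{p\theta}.
\end{equation}

\smallskip\noindent\emph{Step 2. Imitating the drift.}
Place each column index independently in a reserve $J_0$ with probability $\theta$, or in one of the groups $J_1,\ldots,J_p$ with probability $h$ each. Give each row $i$ an independent uniform shift $c_i$ modulo $p$. For $j\in J_g$ with $g\ge1$, the entry $B_{ij}$ is drawn in the round $q\equiv g+c_i\pmod p$. Its \emph{ideal bias} is the inner product of $V^j$ with the $i$-th row of $U^q$.

The actual biases in round $q$ are the truncated ideal ones, with one exception. They are zero in every column whose sum of squared ideal biases, through round $q$, exceeds
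\[
 b_0=\frac{(1+\eta)^2}{1-\theta}\cdot\frac{2\mathcal D+\eta t^2}n\le(1+O(\eta))\frac{t^2}n .
\]
This guarantees (a) outside the reserve.

Given the past, draw the entries of the round independently. Couple each of them to a copy $\xi_{ij}$ of $\xi$ so that $\E(B_{ij}-u_{ij}-\xi_{ij})^2=o(1)$. In row $i$, the round uses a single group $J_g$. By \eqref{eq:iso} and \eqref{eq:clt}, the vector $\sum_{j\in J_g}\xi_{ij}V^j$ is within $W_2$-distance $o(\sqrt k)$ of $N(0,hI)$. Use an optimal coupling to draw the $i$-th row of $\Gamma_{qh}-\Gamma_{(q-1)h}$, and fill in the path by a Brownian bridge. This determines $U^{q+1}$. Note that $\Gamma$ is a Brownian motion independent of the groups and shifts.

After $p$ rounds we have a matrix $B_1=u+\Xi$, extended by zeros on the reserve. Here $u$ is the matrix of biases. The entries of $\Xi$ are subgaussian martingale differences, so (F3) applies to $\Xi$ with a constant independent of $p$. By construction, with high probability,
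\begin{equation}\label{eq:noise}
 \hs{\Xi V-\Gamma_{1-\theta}}=o(k).
\end{equation}

We now show that few columns exceed the budget. By \eqref{eq:energy} and Markov's inequality, with probability at least $\eta/2$,
\begin{equation}\label{eq:lowenergy}
 \frac1p\sum_q\hs{U^q}^2\le\frac{nb_0}{1+\eta}.
\end{equation}
The sum of the squared ideal biases in a column $j\in J_g$ is $\pr{Q_gV^j}{V^j}$, where
\[
 Q_g=\sum_q(U^q)^\top\Pi_{\{i:\,c_i\equiv q-g\}}U^q,\qquad\norm{Q_g}=O(k).
\]
Since the shifts are independent, $\tr Q_g=p^{-1}\sum_q\hs{U^q}^2+o(k^2)$ with high probability.

By rotation invariance, we may replace all $U^q$ by $U^qO$, where $O$ is an independent Haar rotation of the windows. By Lemma \ref{lem:local}(a), for all but $o(n)$ indices $j$, the part of $V^j$ in a window of dimension $n_i$ has squared norm $(1+o(1))n_i/n$. For such $j$, the form $\pr{O^\top Q_gOV^j}{V^j}$ has mean $(1+o(1))\tr Q_g/n$ over $O$. By (F4), its standard deviation is $O(k^{3/2}/n)=o(k^2/n)$. Thus on the event \eqref{eq:lowenergy}, up to probability $o(1)$, only $o(n)$ columns exceed the budget.

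The matrix of ideal biases is a sum of $p^2$ blocks $\Pi_{\{i:\,c_i\equiv q-g\}}U^qV^\top\Pi_{J_g}$. Apply Lemma \ref{lem:trunc} to each block, \eqref{eq:deloc} to the columns that were stopped, and \eqref{eq:iso} to the groups. This yields
\begin{equation}\label{eq:drift}
 \norm u=O(\sqrt k),\qquad\Big\|uV'-h\sum_qU^qV^\top V'\Big\|=o(\sqrt k),
\end{equation}
where the first constant does not depend on $\Lambda'$. In particular, $\norm{uD_\infty^{1/2}}\le o(\sqrt k)+\norm u/\sqrt{\Lambda'}$. Together with \eqref{eq:tailnoise}, this gives $\norm{B_1D_\infty^{1/2}}\le\beta\sqrt k$ for large $\Lambda'$. By \eqref{eq:drift} and (F3), we also have
\[
 \norm{B_1P}\le L\sqrt k,\qquad\norm{B_1D^{1/2}}\le L\sqrt k,
\]
where $L\ge1$ depends on the constants up to $\Lambda$, but not on $r/k$, $p$ or $\Lambda'$.

Given the ratio $r/k$, use \eqref{eq:energy}, \eqref{eq:noise} and \eqref{eq:drift} to choose $p$ so large that
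\[
 \hs{B_1V-Y_{1-\theta}}^2\le\beta^2kr
\]
on the event \eqref{eq:lowenergy}, outside an event of probability $\eta/8$. This difference then has at most $r$ singular values above $\beta\sqrt k$. On a subspace $\mathcal U$ of codimension $r$, replacing $Y_{1-\theta}$ by $B_1V$ costs at most $2\beta$ in \eqref{eq:idealmargin}, and $D_\infty$ costs at most $\beta$. So with probability at least $\eta/4$, all the estimates above hold and $B_1$ has margin $3\beta$ on $\mathcal U$. If this fails, draw the reserve without biases.

\smallskip\noindent\emph{Step 3. Repairing the remaining directions.}
Put $G_1=B_1V_0$ and $W=B_1D^{1/2}$. Let $Z_1$ and $Z_2$ be $k\times r$ matrices with orthonormal columns, such that those of $Z_1$ span $\mathcal U^\perp$ and those of $Z_2$ are orthogonal to $G_1^\top\mathcal U$. Draw a Haar element $O\in SO(r)$, and set
\[
 E=L'\sqrt k\,Z_1OZ_2^\top,\qquad L'=(2L+3\beta)\sqrt{L/\beta}.
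\]
We claim that $B_1+EV_0^\top$ has margin $2\beta$ on $\R^k$. Write a unit vector as $a=a_++a_-$ with $a_+\in\mathcal U$ and $a_-\perp\mathcal U$. The vectors $G_1^\top a_+$ and $E^\top a=E^\top a_-$ are orthogonal. Using $\sqrt{x^2+y^2}\ge(1-\e)x+\sqrt\e\,y$ with $\e=\beta/L$, we get
\begin{align*}
 |(G_1+E)^\top a|&\ge|G_1^\top a_+|-\beta\sqrt k+(L+3\beta)\sqrt k\,|a_-|\\
 &\ge|W^\top a|+2\beta\sqrt k ,
\end{align*}
which proves the claim.

We realize this correction with the reserve. The $j$-th column of $\theta^{-1}EV_0^\top\Pi_{J_0}$ has squared norm at most $\theta^{-2}L'^2k|Z_2^\top V_0^\top e_j|^2$, with equality for $j\in J_0$. This does not depend on $O$. The set $J'$ of columns where the squared norm exceeds $t^2/n$ satisfies
\[
 \frac{|J'|}n\le\frac{L'^2}{\theta^2\omega}\cdot\frac rk .
\]
Let the matrix $u'$ of reserve biases be the truncation of $\theta^{-1}EV_0^\top\Pi_{J_0\setminus J'}$. Then (a) holds on the reserve as well.

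By Lemma \ref{lem:deloc}, choosing $r/k$ small makes $\norm{\Pi_{J'}V'}\le\beta\theta/(20L')$. This choice does not depend on $p$ or $\Lambda'$. By \eqref{eq:iso} and Lemma \ref{lem:trunc}, with high probability,
\[
 \norm{u'}=O(\sqrt k),\qquad\norm{(u'-EV_0^\top)V'}\le\beta\sqrt k/10 .
\]
Directions outside $V'$ have weight at most $1/\Lambda'$ in $D$. So for large $\Lambda'$, replacing $EV_0^\top$ by $u'$ costs at most $\beta/3$ in the margin.

Draw the reserve entries, and call their centered part $\Xi'$. By \eqref{eq:iso}, $\norm{\Pi_{J_0}V}^2\le2\theta$. Since $\norm D\le1$ and $\tr D\le k$, (F3) gives
\[
 \norm{\Xi'P}+\norm{\Xi'(D-D_\infty)^{1/2}}\le C\sqrt{\theta k}
\]
with $C$ independent of $\Lambda$. For small $\theta$, this and \eqref{eq:tailnoise} cost at most $\beta/3$. Thus $B=B_1+u'+\Xi'$ has margin $\beta$, and $s_{\min}(X)\ge s$.

\smallskip\noindent\emph{Step 4. The largest singular value.}
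Couple the reserve entries to copies $\xi_{ij}$ as in Step 2. The matrix formed by $H$ and $(\xi_{ij})$ has i.i.d.\ entries, so its norm is $(2+o(1))\sqrt n$. The biases have norm $O(\sqrt k)=o(\sqrt n)$.

It remains to bound the coupling error $\Delta$ of each of the $p+1$ rounds. Given the past, its entries are independent, centered, uniformly subgaussian and of variance $o(1)$. For a unit vector $a\in\R^k$ and a fixed $\e>0$, Bernstein's inequality gives $|\Delta^\top a|^2\le\e n$ with probability $1-e^{-cn}$. A net of size $e^{O(k)}$ shows that $\norm\Delta=o(\sqrt n)$ with high probability. This proves (b).
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:tail}]
In the experiment of Proposition \ref{prop:steer}, let
\[
 \ell_j=\sum_i\log\frac{d\P_{u_{ij}}}{d\P_0}(B_{ij}).
\]
For $S\subset[n]$, reweight the experiment by $\exp(-\sum_{j\in S}\ell_j)$. Every entry in the columns of $S$ then has conditional law $\P_0$ given the past. Hence, denoting the probability in the experiment by $\mathbb Q$, for every set $\mathcal F$ and number $x$,
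\begin{equation}\label{eq:change}
 \mathbb Q\Big(X_S\in\mathcal F,\ \sum_{j\in S}\ell_j\le x\Big)\le e^x\,\P(X_S\in\mathcal F).
\end{equation}
By (a), $\sum_j\ell_j$ is at most $(1+\eta+o(1))t^2/2$ plus a martingale of variance $O(t^2)$. Applying \eqref{eq:change} with $S=[n]$, we obtain
\[
 \P\big(s_{\min}(X)\ge t/\sqrt n,\ \norm X\le(2+\eta)\sqrt n\big)\ge c\,e^{-(1+2\eta)t^2/2}.
\]
Both lower bounds follow, the second after multiplying $t$ by $1+\eta$.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thm:main}]
Fix $\eta\in(0,1/4)$, and put
\[
 t^2=\frac{2n\log N}{1+4\eta},\qquad\gamma=\frac{(1+2\eta)t^2}{2n}\le(1-\eta)\log N .
\]
By (a), each $\ell_j$ is at most $(1+\eta+o(1))t^2/(2n)$ plus a martingale which is subgaussian with variance proxy $O(\gamma)$. Since $\gamma/\log n\to\infty$, with high probability $\ell_j\le\gamma$ for all $j$.

Condition the experiment on this event and on the event in (b). Let $f$ be the density of the resulting law of $X$ with respect to the i.i.d.\ law. We may assume that $f$ vanishes unless $X$ satisfies the bounds in (b). By \eqref{eq:change}, the marginal density $f_S$ of the columns in $S$ is at most $Ce^{\gamma|S|}$. Therefore $\E f_S^2\le Ce^{\gamma|S|}$.

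Take $n$ disjoint groups of $M=\lfloor N/n\rfloor$ columns of $A$. Let $Z$ be the average of $f$ over the $M^n$ matrices whose $j$-th column comes from the $j$-th group. Then $\E Z=1$. Sorting pairs of such matrices by the set $S$ of their common columns gives
\[
 \E Z^2\le1+\sum_{S\ne\emptyset}M^{-|S|}\E f_S^2\le1+C\big((1+e^\gamma/M)^n-1\big)=1+o(1),
\]
because $ne^\gamma/M\le2n^2N^{-\eta}\to0$. So $Z>0$ with high probability. Then some $A_I$ satisfies
\[
 s_{\min}(A_I)\ge\sqrt{\frac{2\log N}{1+4\eta}},\qquad\norm{A_I}\le(2+\eta)\sqrt n .
\]
As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Frames which contain no Riesz basis}\label{sec:not}

We begin with a Gaussian estimate which tolerates small errors in rank and in the trace norm. Let $D_1$ be a diagonal matrix of order $K-k$, and let $b\ge0$, where $0\preceq D_1\preceq2I$ and $\tr D_1+b\le2k$. For a $k\times K$ matrix $Z=(G,G')$ with $G$ square, set
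\[
 F(Z)=GG^\top-G'D_1G'^\top-bI,\qquad w(Z)^2=\hs G^2+\hs{G'D_1^{1/2}}^2 .
\]

\begin{lemma}\label{lem:gauss}
For $\eta,C_0>0$ there is $\zeta>0$, independent of $K$, $D_1$ and $b$, with the following property. Let $Z$ be a standard Gaussian matrix. Consider the event that $w(Z)\le C_0k$ and
\[
 \tr\big(P_{\mathcal U}F(Z)P_{\mathcal U}\big)_-\le\zeta k^2
\]
for some subspace $\mathcal U\subset\R^k$ of codimension at most $\zeta k$. For large $k$, its probability is at most
\[
 \exp\Big(-\frac k2\big(\log\det(I+D_1)+b\big)+\eta k^2\Big).
\]
\end{lemma}

\begin{proof}
We may take the codimension to be $l=\lceil\zeta k\rceil$. The projections of rank $l$ admit a $\zeta$-net in the operator norm of size $(C/\zeta)^{Ckl}$. Since $\norm{F(Z)}_1\le(C_0^2+2)k^2$, we may assume that $\mathcal U$ is fixed, at the price of this factor and of replacing $\zeta k^2$ by $\zeta'k^2$ with $\zeta'=O(\zeta)$. By rotation invariance, $Z$ is now a standard Gaussian matrix with $k'=k-l$ rows.

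The matrix $F(Z)_-^{1/2}$ lies in the Hilbert--Schmidt ball of radius $\sqrt{\zeta'}\,k$. By the dual Sudakov inequality \cite[Section 3.3]{LT}, this ball contains a $(\zeta'^{1/4}\sqrt k)$-net in the operator norm of size $\exp(C\sqrt{\zeta'}k^2)$. For some element $Q$ of the net,
\[
 F(Z)\succeq-2QQ^\top-2\sqrt{\zeta'}\,kI .
\]
Fix $Q$, and split $G=(G_1,G_2)$ so that $G_1$ has $k'+1$ columns. The inequality reads $G_1G_1^\top\succeq\Theta$, where $\Theta$ is independent of $G_1$ and
\[
 \tr\Theta\ge\hs{G'D_1^{1/2}}^2+bk'-\hs{G_2}^2-4\sqrt{\zeta'}k^2 .
\]
On the positive semidefinite cone, $G_1G_1^\top$ has density proportional to $e^{-\tr S/2}$. Shifting by $\Theta$, we see that the conditional probability is at most $\min(1,e^{-\tr\Theta/2})\le e^{-(1-\e)\tr\Theta/2}$ for any $\e\in(0,1)$. The expectation of this bound is at most
\[
 \det\big(I+(1-\e)D_1\big)^{-k'/2}\,e^{-(1-\e)bk'/2}\,\e^{-kl/2}\,e^{2\sqrt{\zeta'}k^2}.
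\]
Now use $\log(1+(1-\e)d)\ge(1-\e)\log(1+d)$ and $\log\det(I+D_1)+b\le2k$. Choose first $\e$ and then $\zeta$ small enough to absorb all the losses, including the two nets, into $e^{\eta k^2}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:tail}]
Fix a small $\eta>0$. We bound the probability that $s_{\min}(X)>s$; the non-strict inequality follows by decreasing $t$ slightly. On this event $\sigma_m>s$. Call an event \emph{negligible} if its probability is $O(e^{-t^2})$.

\smallskip\noindent\emph{Step 1. The weights.}
If $H$ has full rank, then $\sum_l\sigma_l^{-2}=\sum_i\d_i^{-2}$, where $\d_i$ is the distance from the $i$-th row of $H$ to the span of its other rows. Call a row \emph{far} if $\d_i^2>(1+3\eta)k$.

Fix a set of $q=\lfloor\eta k\rfloor$ rows, and condition on the others. For a row in the set, $\d_i$ is at most the norm of its projection onto the orthogonal complement of the conditioned rows, which has dimension $k+q$. By independence and the Hanson--Wright inequality, all $q$ rows are far with probability at most $(2e^{-c\eta^2k})^q$. If more than $\eta m$ rows are far, then a random set of $q$ rows consists of far rows with probability at least $(\eta/2)^q$. So this happens with probability at most $e^{-c'\eta^3k^2}$, which is negligible for large $C_*$. We may therefore assume that
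\[
 \sum_l\sigma_l^{-2}\ge(1-5\eta)n/k .
\]

With $d_l$ as in \eqref{eq:D}, we have $\log(1+\min(d_l,2))\ge d_l/(1+d_l)=s^2/\sigma_l^2$. Hence there are numbers $0\le d_l'\le\min(d_l,2)$, depending only on $H$, such that
\begin{equation}\label{eq:weights}
 \sum_l\log(1+d_l')=(1-5\eta)t^2/k .
\end{equation}
In particular, $\sum d_l'\le2t^2/k\le2k$.

Fix a small $\tau>0$, to be chosen below. Let the columns of the $n\times K$ matrix $V$ be an orthonormal basis of $\ker H$, followed by the $v_l$ with $d_l'\ge\tau$. Let $D_1$ be the diagonal matrix of these weights. Put
\[
 D_2=\sum_{d_l'<\tau}d_l'v_lv_l^\top,\qquad b=\tr D_2 .
\]
Then $K\le(1+2/\tau)k$. The selected $v_l$ satisfy $\sigma_l^2\le s^2(1+1/\tau)=o(n)$, so the range of $V$ lies in $\mathcal N_\d$ for every fixed $\d$.

Let $\zeta$ be given by Lemma \ref{lem:gauss} with $\eta_1=\eta/C_*^2$ in place of $\eta$ and a large $C_0$ depending only on $\xi$. For a symmetric $k\times k$ matrix $Q$ with $\norm Q\le1$, the quadratic form $\tr(QBD_2B^\top)$ in the entries of $B$ has mean $b\tr Q$. Its matrix has operator norm at most $\tau$ and squared Hilbert--Schmidt norm at most $2\tau k^2$. Apply the Hanson--Wright inequality and a net of $5^{k^2}$ such matrices $Q$. If $\tau$ is small, then outside a negligible event,
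\[
 \norm{BD_2B^\top-bI}_1\le\zeta k^2/2 .
\]
By \eqref{eq:schur}, the event $s_{\min}(X)>s$ now implies
\begin{equation}\label{eq:neg}
 \tr F(BV)_-\le\zeta k^2/2 .
\end{equation}

\smallskip\noindent\emph{Step 2. Comparison with a Gaussian matrix.}
Let $r=\lfloor\zeta k/2\rfloor$. Fix a small $\sigma$, a large $L$, and $\beta>0$ with $\beta K\le\eta_1k$. Take $\rho$ from Lemma \ref{lem:density}. Since $k=o(n)$, the failure event of Lemma \ref{lem:deloc} is negligible. Outside it, the range of $V$ has a subspace $E$ of codimension less than $r$ such that $P_EV$ satisfies the assumptions of Lemma \ref{lem:density}. Condition on such an $H$, and put $V_2=V-P_EV$. This matrix has rank less than $r$, and $(P_EV)^\top P_EV+V_2^\top V_2=I$.

Let $\Gamma$ be an independent standard Gaussian $k\times K$ matrix. Replace each row of $BP_EV+\sigma\Gamma$ by the modified vector defined after Lemma \ref{lem:density}, and add to it an independent $N(0,V_2^\top V_2)$ vector. Call the resulting matrix $\sqrt{1+\sigma^2}\,Z$. Its rows are independent, and the density of $Z$ is at most $(3e^{\beta K})^k\le e^{2\eta_1k^2}$ times the standard Gaussian density.

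The probability that more than $r$ rows were replaced by fresh vectors is at most $2^ke^{-cL^2kr}$, which is negligible for large $L$. Otherwise the matrix
\[
 \sqrt{1+\sigma^2}\,Z-BV-\sigma\Gamma
\]
has rank at most $2r\le\zeta k$. Let $\mathcal U$ be its left null space.

The weights in $w(\cdot)^2$ are at most $2$ and sum to at most $3k$. So by the Hanson--Wright inequality, applied to $B$ and to the auxiliary Gaussian vectors, $w(BV)$, $w(\Gamma)$ and $w(Z)$ are at most $C_0k$ outside a negligible event. It follows that
\[
 \norm{P_{\mathcal U}\big(F(Z)-F(BV)\big)P_{\mathcal U}}_1\le C\sigma k^2\le\zeta k^2/2
\]
for small $\sigma$. Thus \eqref{eq:neg} implies that $Z$ lies in the event of Lemma \ref{lem:gauss}.

By \eqref{eq:weights}, $\log\det(I+D_1)+b\ge(1-5\eta)t^2/k$. Combining the lemma with the density bound gives
\[
 \P(s_{\min}(X)>s)\le O(e^{-t^2})+\exp\big(-(1-5\eta)t^2/2+3\eta_1k^2\big).
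\]
Since $\eta_1k^2=(\eta+o(1))t^2$ and $\eta$ is arbitrary, the first upper bound follows.

Finally, (F2) implies that
\begin{equation}\label{eq:smax}
 \P\big(\norm X<(2-\eta)\sqrt n\big)\le e^{-c(\eta)n^2}.
\end{equation}
Outside this negligible event, $\kappa(X)\le2n/t$ forces $s_{\min}(X)\ge(1-\eta/2)t/\sqrt n$. This gives the second upper bound.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
There are at most $\exp(n\log N)$ square submatrices. Apply Theorem \ref{thm:tail} with $t^2=2(1+\eta)n\log N$, and take a union bound. With high probability, every square submatrix satisfies $s_{\min}(A_I)\le\sqrt{2(1+\eta)\log N}$. Since $n\log N=o(n^2)$, the estimate \eqref{eq:smax} shows that all of them also satisfy $\norm{A_I}\ge(2-\eta)\sqrt n$. These bounds match the ones obtained in Section \ref{sec:exist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
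Along any sequence with $R\to\infty$ and $R\le n^{1/3}$, the numbers $\lfloor\exp(an/R^2)\rfloor$ with a fixed $a>0$ satisfy the assumptions of Theorem \ref{thm:main}. By monotonicity in $N$, this proves (i) for large $R_0$. It also shows that $\lfloor\exp((2+\e/2)n/R^2)\rfloor$ columns contain a basis with $\kappa\le R$ with probability at least $3/4$. In (ii), the columns of $A$ can be divided into at least $8L$ groups of this size. By Hoeffding's inequality, at least half of the groups contain such a basis with probability at least $1-e^{-L}$.
\end{proof}

\end{document}
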